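\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\mathrm e}

\title[Separable solutions with a Hardy potential]{The exact number of separable solutions of\\ a semilinear elliptic equation in the half-space\\ with a Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of arbitrary sign of
\[-\Delta u-\frac{\mu}{x_1^2}u+|u|^{p-1}u=0\quad\text{in}\quad\R^n_+\]
with an isolated boundary singularity. For all $n\ge3$, $p>1$ and $\mu\le1/4$ we count the solutions that separate in the radius and the azimuth. Up to sign there is exactly one with $k$ nodal cones if $p$ lies below an explicit exponent $p_k$, and there is none otherwise. The case $k=0$, $\mu<1/4$ is a theorem of Bandle, Marcus and Moroz. In the half-plane the corresponding statement holds for all $p$ if and only if $\mu\le0$. As an application we classify all axially symmetric solutions with an isolated singularity, separable or not.
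\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with real-valued solutions of
\begin{equation*}\tag{$P_\mu$}\label{P}
-\L_\mu u+|u|^{p-1}u=0\quad\text{in }\R^n_+=\{x_1>0\},\qquad \L_\mu:=\Delta+\frac{\mu}{x_1^2},
\end{equation*}
where $n\ge2$, $p>1$ and $\mu\le1/4$. Throughout we write
\[\alpha=\tfrac12+\sqrt{\tfrac14-\mu},\qquad \beta=\frac2{p-1},\qquad m=n-2,\qquad f(u)=|u|^{p-1}u.\]
The solutions of interest are singular at the origin. On the rest of the boundary they are dominated by the small $\L_\mu$-harmonic $x_1^\alpha$.

Let $r=|x|$ and let $\theta$ be the angle between $x$ and the $x_1$-axis. It ranges over $I=(0,\pi/2)$ if $n\ge3$. If $n=2$ we take the signed angle and $I=(-\pi/2,\pi/2)$. By a {\em separable solution} we mean a solution of \eqref{P} such that
\begin{equation}\label{sep}
u=r^{-\beta}v(\theta),\qquad |u(x)|\le c\,x_1^{\alpha}|x|^{-\alpha-\beta}.
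\end{equation}
We call $v$ its {\em profile}. The zeros of $v$ in $I$ correspond to the nodal cones of $u$.

Bandle, Marcus and Moroz \cite[Theorem 1.2]{BMM} proved that for $\mu<1/4$ and $p<p_c=1+2/(n-2+\alpha)$ there is exactly one {\em positive} separable solution. They also showed that $p_c$ is sharp. For $0<\mu\le1/4$ see Gkikas and V\'eron \cite{GkV}, who classified the positive isolated singularities, and see \cite{MN,MM} for moderate solutions. Singularities of changing sign have been studied for $\mu=0$ since the work of V\'eron \cite{Ve}, Chen, Matano and V\'eron \cite{CMV}, and Gmira and V\'eron \cite{GmV}.

The existence of nodal profiles follows from global bifurcation \cite{Ra}. The difficulty is to count them. For $n=2$ and $\mu=0$ the profile equation is autonomous and the count is classical \cite{CI,CMV}. In every other case the equation has singular variable coefficients, and we know of no earlier count.

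The relevant critical exponents are
\begin{equation}\label{pk}
p_k:=1+\frac2{\gamma_k},\qquad
\gamma_k:=\begin{cases}n-2+\alpha+2k&\text{if }n\ge3,\\ \alpha+k&\text{if }n=2,\end{cases}\qquad k=0,1,2,\dots
\end{equation}
Thus $p_c=p_0>p_1>\dots\to1$. Let $N=N(p)$ be the number of $k\ge0$ with $p<p_k$. Our main result is the following.

\begin{theorem}\label{t-main}
Let $n\ge3$ and $\mu\le1/4$, or $n=2$ and $\mu\le0$. Let $k\ge0$.

(i) If $1<p<p_k$, then up to sign \eqref{P} has exactly one separable solution $r^{-\beta}v_k$ whose profile has $k$ zeros. As a solution of the profile equation, $v_k$ is nondegenerate and has Morse index $k$.

(ii) If $p\ge p_k$, there is no such solution.

Consequently there are exactly $2N+1$ profiles, namely $0,\pm v_0,\dots,\pm v_{N-1}$.
\end{theorem}

The only parameters left out are $n=2$ with $\mu>0$. There the statement is false.

\begin{theorem}\label{t-plane}
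Let $n=2$ and $0<\mu\le1/4$. If $p$ is sufficiently close to $1$, then there are at least three pairs $\pm v$ of profiles with exactly one zero.
\end{theorem}

Next we drop separability. Let $\mathcal S$ be the set of solutions $u=u(r,\theta)$ of \eqref{P} such that $u/x_1^\alpha$ is locally bounded in $\overline{\R^n_+}\setminus\{0\}$. For $n\ge3$ these solutions are axially symmetric, and for $n=2$ no symmetry is imposed. Nothing is assumed about the sign of $u$ or its growth at $0$ and at infinity. Angular functions are measured in the space
\[\X=\{v:\ v/\cos^\alpha\theta\in C(\bar I)\},\qquad \|v\|_\X=\sup_I|v|/\cos^\alpha\theta .\]
For a profile $v$, let $\mathcal H_v$ be the span of the functions $H=r^{-\gamma}\varphi(\theta)$, with $0<\gamma<\beta$ and $\varphi\in\X$, that solve the linearized equation $\L_\mu H=pr^{-2}|v|^{p-1}H$.

\begin{theorem}\label{t-class}
Let $n$ and $\mu$ be as in Theorem \ref{t-main}, and let $p>1$.

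(i) For every $u\in\mathcal S$, the function $r^\beta u(r,\cdot)$ converges in $\X$, as $r\to0$, to one of the $2N+1$ profiles.

(ii) For every profile $v$ there is a bijection $H\mapsto u_H$ from $\mathcal H_v$ onto the set of $u\in\mathcal S$ with limit $v$, such that $u_0=r^{-\beta}v$ and
\[\big\|(u_H-u_{\tilde H}-H+\tilde H)(r,\cdot)\big\|_\X=o\big(\|(H-\tilde H)(r,\cdot)\|_\X\big)\quad\text{as }r\to0,\quad\text{for }H\ne\tilde H.\]
Moreover $\dim\mathcal H_0=N$ and $\dim\mathcal H_{\pm v_k}=k$.
\end{theorem}

\begin{remark}
The resonant exponents $p=p_k$ and the Hardy constant $\mu=1/4$ (for $n\ge3$) are included. We do not count homogeneous solutions without axial symmetry when $n\ge3$. For $n=2$ and $\mu>0$ we do not decide whether uniqueness survives among even profiles.
\end{remark}

Section \ref{s-sep} reduces Theorem \ref{t-main} to a lower bound for the Morse index. Section \ref{s-neg} proves this bound for $\mu\le0$. There, division by the positive profile produces an equation with monotone damping, a structure akin to the one exploited by Yanagida \cite{Ya}. Section \ref{s-pos} treats $\mu>0$ and is the main part of the paper. It combines the Wronskians attached to translations and dilations, an idea familiar from the uniqueness proofs of Kwong \cite{Kw} and Tang \cite{Ta} for the scalar field equation. Theorems \ref{t-plane} and \ref{t-class} are proved in Sections \ref{s-plane} and \ref{s-class}.

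\section{Separable solutions and their Morse index}\label{s-sep}

\subsection{The angular operator}
Put $t=\cos\theta$, $\sigma=\sin^m\theta$ and $h=\sigma'/\sigma=m\cot\theta$. The profile equation is
\begin{equation}\label{ode}
v''+hv'+Vv=f(v),\qquad V=\ell+\mu t^{-2},
\end{equation}
with $\ell=\beta(\beta-m)$. In Sections \ref{s-sep}--\ref{s-pos} we keep $p$ fixed and treat $\ell$ as a free parameter.

Let $\A v=-v''-hv'-\mu t^{-2}v$ and $\ell_k=\gamma_k(\gamma_k-m)$. If $v=t^\alpha\omega$ and $\varsigma=\sigma t^{2\alpha}$, then
\[\A v=t^\alpha(\ell_0\omega-\mathcal J\omega),\qquad \mathcal J\omega=\varsigma^{-1}(\varsigma\omega')'.\]
We realize $\A$ in $L^2(\sigma\,d\theta)$ with form domain $\{t^\alpha\omega:\int\varsigma(\omega'^2+\omega^2)<\infty\}$. The eigenfunctions of $\mathcal J$ are Jacobi polynomials, in $t^2$ if $n\ge3$ and in $\sin\theta$ if $n=2$. The eigenvalues of $\A$ are the numbers $\ell_k$.

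For bounded $q$, let $\lambda_0(q)<\lambda_1(q)<\dots$ be the eigenvalues of $\A+q$. They are simple and strictly increasing in $q$, and the eigenfunction of $\lambda_k(q)$ has exactly $k$ zeros \cite{We}.

The function $1/\varsigma$ is not integrable at either end of $I$. So if $\omega$ and $\mathcal J\omega$ are bounded, then $\varsigma\omega'$ vanishes at both ends, and
\begin{equation}\label{ends}
\omega'=O(\operatorname{dist}(\theta,\partial I)),\qquad \omega''=O(1).
\end{equation}
Hence $\A^{-1}$ is compact on $\X$, and the separable solutions correspond to the solutions of \eqref{ode} in $\X$.

Near an endpoint, the bounded solutions of $\mathcal J\omega=q\omega$ are the solutions of a Volterra equation, and there is exactly one for each endpoint value. Therefore a nonzero profile has $\omega\ne0$ on $\partial I$. Its zeros are simple, and their number is the same for all nearby profiles.

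Profiles are bounded in $\X$, locally uniformly in $\ell$. Indeed, by \eqref{ends} the maximum of $|\omega|/(2-t)$ is attained where $t>0$. Since $\mathcal J(2-t)=(m+1+2\alpha)t-2\alpha/t$, at that point
\[|v|^{p-1}+\alpha/t\le\ell+m+1+2\alpha.\]
This bounds both $1/t$ and $|\omega|$ there.

\subsection{Counting the profiles}
A profile $v$ with $k$ zeros is an eigenfunction of $\A+|v|^{p-1}$, so that
\begin{equation}\label{upper}
\ell_k<\lambda_k(|v|^{p-1})=\ell<\lambda_k(p|v|^{p-1}).
\end{equation}
The next two sections establish the complementary inequality.

\begin{proposition}\label{p-index}
Let $n$ and $\mu$ be as in Theorem \ref{t-main}, let $k\ge1$ and $p<p_k$. For every $\ell$, every solution $v\in\X$ of \eqref{ode} with $k$ zeros satisfies $\lambda_{k-1}(p|v|^{p-1})<\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t-main}]
The inequality $\beta(\beta-m)>\ell_k$ is equivalent to $p<p_k$. Thus \eqref{upper} gives (ii).

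Let $p<p_k$. Let $\mathcal Z$ be the set of pairs $(\ell,v)$ such that $v\in\X$ solves \eqref{ode}, has $k$ zeros, and is positive near the left end of $I$. All these solutions are nondegenerate with index $k$. For $k=0$ this follows from \eqref{upper} alone, and for $k\ge1$ we add Proposition \ref{p-index}. By the implicit function theorem the projection $\mathcal Z\to(\ell_k,\infty)$ is a local homeomorphism.

If $(\ell^i,v^i)\in\mathcal Z$ and $\ell^i\to\ell$, a subsequence of $v^i$ converges in $\X$ to some $v$. By \eqref{upper}, either $(\ell,v)\in\mathcal Z$ or $(\ell,v)=(\ell_k,0)$. So the projection is proper, and $\mathcal Z$ is a disjoint union of finitely many graphs over $(\ell_k,\infty)$, each emanating from $(\ell_k,0)$.

By the theorem on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR}, the nonzero solutions near $(\ell_k,0)$ form a continuous curve $(\ell(s),s\varphi_k+o(s))$, $0<|s|<s_0$, where $\A\varphi_k=\ell_k\varphi_k$. They have $k$ zeros, because $\ell(s)$ is the eigenvalue of $\A+|v|^{p-1}$ near $\ell_k$. Exactly one half of this curve lies in $\mathcal Z$. It is connected, so there is exactly one graph. Now take $\ell=\beta(\beta-m)$.
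\end{proof}

For the proof of Proposition \ref{p-index} we set
\[W=V-|v|^{p-1},\qquad\kappa=(p-1)|v|^{p-1},\qquad Lw=w''+hw'+(W-\kappa)w,\]
and we denote by $Q$ the quadratic form of $-L=\A+p|v|^{p-1}-\ell$.

\section{The Morse index for $\mu\le0$}\label{s-neg}

Let $\psi$ be the positive profile for the same $\ell$, which the case $k=0$ provides. For $n=2$ it is even, by uniqueness. Put $q=-\psi'/\psi$.

\begin{lemma}\label{l-concave}
If $\mu\le0$, then $q'>0$ almost everywhere.
\end{lemma}

\begin{proof}
It suffices to work on $(0,\pi/2)$. There $q(0)=0$, $q\to+\infty$ at $\pi/2$, and
\begin{gather*}
q'=q^2-hq+F_1,\qquad F_1=V-\psi^{p-1},\\
q''=(2q-h)q'+F_2,\qquad F_2=V'+\big(|h'|+(p-1)\psi^{p-1}\big)q.
\end{gather*}
Both $V$ and $V'$ are nonincreasing. Suppose that $q<0$ on a maximal interval $(a,b)$. Then $b<\pi/2$ and $F_1(a)\le0\le F_1(b)$; for $a=0$ use $F_1(0)=(m+1)q'(0)$. But $\psi$ increases on $(a,b)$, so $F_1$ strictly decreases. Hence $q\ge0$.

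Suppose that $q'<0$ on a maximal interval $(a,b)$. Then $0<a<b<\pi/2$ and $F_2(a)\le0\le F_2(b)$, while $F_2$ strictly decreases on $(a,b)$. Hence $q'\ge0$. Finally, $q$ is analytic and not constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-index} for $\mu\le0$]
Put $y=v/\psi$ and $ds=\psi^{1/\beta}d\theta$. Then
\[y_{ss}+Hy_s+y-f(y)=0,\qquad H=\big(\log(\sigma\psi^{2+1/\beta})\big)_s=\psi^{-1/\beta}\big(h-(2+\tfrac1\beta)q\big).\]
We have $qh/\beta\le m\cot^2\theta+mq^2/(4\beta^2)$ and $m<\beta$. Therefore, almost everywhere,
\[\psi^{1/\beta}H'=h'+\frac{qh}\beta-\Big(2+\frac1\beta\Big)\Big(q'+\frac{q^2}\beta\Big)<0.\]

By Rolle's theorem the $k$ zeros of $y$ lie in $k$ different components $J$ of $\{y_s\ne0\}$. The function $z=y_s$ solves
\[z_{ss}+Hz_s+(1-f'(y))z=-H_sz.\]
By \eqref{ends}, $z=O(t^{1-\alpha/\beta})$ and $z'=O(t^{-\alpha/\beta})$. Since $\alpha<\beta$, the function $\psi z\mathbf 1_J$ lies in the form domain, and integration by parts leaves no boundary terms:
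\[Q(\psi z\mathbf 1_J)=\int_J\sigma\psi^{2+1/\beta}\big(z_s^2+(f'(y)-1)z^2\big)\,ds=\int_J\sigma\psi^{2+1/\beta}H_sz^2\,ds<0.\]
So $Q$ is negative definite on a space of dimension $k$.
\end{proof}

\section{The Morse index for $0<\mu\le1/4$}\label{s-pos}

In this section $m\ge1$ and $\beta>\gamma_1\ge7/2$. Thus $p+1<\e$, $h>0>h'$ and $V'>0$. Let $\theta_1<\dots<\theta_k$ be the zeros of $v$, and put $\theta_{k+1}=\pi/2$.

We shall construct $k$ test functions on disjoint intervals. Near the axis they are pieces of $v'$. Near the boundary they are pieces of a solution of $Lw=0$, which is forced to oscillate by an invariant cone.

\subsection{The amplitude}
Let $\tau_0\in[0,\theta_1)$ be the last critical point of $v$ before $\theta_1$, and let $a_0=v(\tau_0)^2$. Since $|v|$ decreases after $\tau_0$, we have $W(\tau_0)\ge0$. Hence $V>a_0^{1/\beta}$ for $\theta>\tau_0$. The function
\[v'^2-\int_{v^2}^{a_0}(V-\zeta^{1/\beta})\,d\zeta\]
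vanishes at $\tau_0$ and has derivative $-V'(a_0-v^2)-2hv'^2$. So it stays negative, and $v^2<a_0$, for all $\theta>\tau_0$. Therefore there is a unique positive $C^1$ function $a(\theta)\in[v^2,a_0)$ on $(\tau_0,\pi/2)$ such that
\begin{equation}\label{amp}
v'^2=\int_{v^2}^{a}(V-\zeta^{1/\beta})\,d\zeta .
\end{equation}
It is the squared amplitude that $v$ would have if $V$ were frozen and the damping removed. Define
\begin{gather*}
M=a^{1/\beta},\qquad K=(p-1)M,\qquad U=V-M>0,\qquad D=a-v^2,\qquad z=v^2/a,\\
S=2Ua/K,\qquad C=S+D,\qquad \Omega=v'^2+Wv^2,\qquad G=V'+2hW.
\end{gather*}

Since $W\ge U>0$, each interval $(\theta_j,\theta_{j+1})$ contains exactly one critical point $\tau_j$ of $v$. We call $[\theta_j,\tau_j]$ an {\em ascent} and $(\tau_j,\theta_{j+1})$ a {\em descent}. Differentiating \eqref{amp} and using \eqref{ode}, we get
\begin{equation}\label{der}
-Ua'=-SM'=V'D+2hv'^2,\qquad(\sigma^2\Omega)'=\sigma^2(Gv^2-\kappa vv').
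\end{equation}
In particular $a$, $M$ and $K$ decrease. Formula \eqref{amp} also gives $\Omega=Ua+\beta^{-1}\int_{v^2}^a\zeta^{1/\beta}d\zeta$, and
\begin{gather}
UD+\frac{KD^2}{4a}\le v'^2\le\min\Big\{W,\ U+\frac K{p+1}\Big\}D,\label{speed}\\
\kappa C\le2\Omega\le KC,\qquad VC-\beta\Omega=SU+v'^2.\label{alg}
\end{gather}
At the zeros of $v$ we have $v'^2=(U+\frac K{p+1})a$.

\begin{lemma}\label{l-amp}
We have $(\sigma^2S)'\ge\sigma^2V'D/U$, and
\[(\sigma^2C)'=\sigma^2\big(2Gv^2/\kappa-2vv'+R\big)\quad\text{with }R\ge0.\]
\end{lemma}

\begin{proof}
From $S=\beta(Va^{1-1/\beta}-a)$ and \eqref{der},
\[S'+2hS=-a'+M^{-1}\big\{V'[\beta a-(\beta-1)D]+2h[\beta Ua-(\beta-1)v'^2]\big\}.\]
By \eqref{speed}, $(\beta-1)v'^2\le\beta Ua+MD$. So the right-hand side is at least $-a'-2hD\ge V'D/U$. The same formula yields
\[MR=V'\big[\beta a-(\beta-1)D-\beta az^{1-1/\beta}\big]+2h\big[\beta Ua-(\beta-1)v'^2+MD-\beta Waz^{1-1/\beta}\big].\]
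For fixed $a$ and $V$, regard the brackets as functions of $z\in[0,1]$, with $v'^2$ given by \eqref{amp}. Both vanish at $z=1$. Their derivatives are $(\beta-1)a(1-z^{-1/\beta})$ and $(\beta-1)aW(1-z^{-1/\beta})$, which are nonpositive. Hence both brackets are nonnegative.
\end{proof}

\subsection{The inner and the outer region}
Put $T=\tan\theta$, so that $V''/V'=3T+1/T$ and $|h'|=m(1+T^{-2})$. We have $Lv'=-h'v'-V'v$ and $2vv'=a'-D'$. Integrating by parts and using \eqref{der} and $v'^2\ge UD$, we obtain
\begin{equation}\label{loss}
-\int_{\tau_{j-1}}^\theta\sigma v'Lv'\le-\tfrac12(\sigma V'D)(\theta)+\tfrac12\int_{\tau_{j-1}}^\theta\sigma V'D\,\eta,
\qquad \eta=\frac{V''}{V'}-h-\frac{2|h'|U}{V'}-\frac{V'}U .
\end{equation}
Define $\theta_*$ by $\tan^2\theta_*=4m/3$. Then
\begin{equation}\label{inner}
\eta\le0\quad\text{for }\theta\le\theta_*.
\end{equation}
Indeed, by the arithmetic--geometric mean inequality,
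\[T\eta\le3T^2-(m-1)-2\sqrt{2m(1+T^2)}.\]
This bound is convex in $T^2$, and it is negative at $T^2=0$ and at $T^2=4m/3$.

In the outer region $[\theta_*,\pi/2)$ the role of the distance to the boundary is played by $\xi=\sigma\int_\theta^{\pi/2}\sigma^{-1}$. Put $\chi=-\xi'=1-h\xi$ and $\rho=\chi/\xi$. Then
\begin{equation}\label{ric}
\chi'=h\chi+|h'|\xi,\qquad\rho'=\rho^2+h\rho+|h'|.
\end{equation}

\begin{lemma}\label{l-outer}
On $[\theta_*,\pi/2)$ we have
\begin{equation}\label{rho}
0<T-\frac{2m}{3T}\le\rho\le T,\qquad|h'|\le2T\rho,\qquad\frac{V''}{V'}-h\le3\rho+\frac{|h'|}T.
\end{equation}
Set $\nu=V'/(2\rho)$ and $\Lambda=V-\nu$. Then $\chi$, $\rho/\sigma$, $\sigma V'/\chi$ and $\Lambda$ are nondecreasing there.
\end{lemma}

\begin{proof}
For a function $\phi>0$ that tends to $\infty$ at $\pi/2$, put $\mathcal R\phi=\phi'-\phi^2-h\phi-|h'|$ and $\tilde\xi=1/(\phi+h)$. Then $((\tilde\xi-\xi)/\sigma)'=-\tilde\xi^2\mathcal R\phi/\sigma$. So $\mathcal R\phi\ge0$ implies $\phi\le\rho$, and $\mathcal R\phi\le0$ implies $\phi\ge\rho$. Now $\mathcal RT<0$, and
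\begin{align*}
\mathcal R\Big(T-\frac{2m-1}{3T}\Big)&=\frac{2(m-2)(m+1)}{9T^2}\ge0&&\text{if }m\ge2,\\
\mathcal R\Big(T-\frac1{3T}-\frac1{6T^3}\Big)&=\frac7{18T^2}+\frac5{9T^4}-\frac1{36T^6}\ge0&&\text{if }m=1.
\end{align*}
Thus $T-\frac{2m-1}{3T}-\frac1{6T^3}\le\rho\le T$ for all $m$. This gives the first and third assertions of \eqref{rho}. It also gives $2T\rho\ge\frac{4m}3+\frac5{12}\ge m+\frac34\ge|h'|$.

The monotonicity of $\chi$ and $\rho/\sigma$ follows from \eqref{ric}. Next,
\[(\log(\sigma V'/\chi))'=V''/V'-|h'|/\rho\ge T.\]
Finally $\nu'/\nu=V''/V'-\rho-h-|h'|/\rho\le2\rho$, that is, $\nu'\le V'$.
\end{proof}

\subsection{Entering the outer region}
Fix $j\ge1$ with $\tau_j>\theta_*$, and put $\bar\theta=\max\{\theta_*,\theta_j\}\in[\theta_j,\tau_j)$. The size of the Hardy constant enters in the next lemma.

\begin{lemma}\label{l-gap}
If $\bar\theta=\theta_*$, then $U\ge\nu$ at $\bar\theta$. If $\bar\theta=\theta_j$, then $U\ge2\nu$ at $\bar\theta$.
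\end{lemma}

\begin{proof}
Let $\hat U=t^2U$, $\hat K=t^2K$ and $\epsilon=4m/(3T^2)\in(0,1]$, all evaluated at $\bar\theta$. At that point
\begin{equation}\label{num}
t^2\nu=\frac{\mu T}\rho\le\mu(1+\epsilon),\qquad\sigma^2\ge \e^{-3\epsilon/4},\qquad\sin\bar\theta>\tfrac34,\qquad(2m+1)t^2\ge\epsilon.
\end{equation}

{\em Step 1: a bound from the right.} Let $\phi=t^{1/2}$ and $\ell_*=\ell-\frac{2m+1}4$. Since $\mu\le1/4$, on $(\bar\theta,\theta_{j+1})$ we have
\[\big(\sigma(\phi|v|'-\phi'|v|)\big)'\ge-\sigma\phi|v|\big(\ell_*-|v|^{p-1}\big).\]
The Wronskian has a nonpositive limit at $\theta_{j+1}$. Moreover $\int_{\bar\theta}^{\pi/2}\sigma\phi\le\frac23t^{3/2}$, and $y(M-y^{p-1})\le\sqrt a\,K/\e$ for all $y\ge0$. By \eqref{num},
\[t^2(\ell_*-M)=\hat U-\mu-\tfrac{2m+1}4t^2\le\hat U-t^2\nu.\]
Integration therefore gives, at $\bar\theta$,
\begin{equation}\label{right}
\frac32\sigma\Big(\frac{t|v'|}{\sqrt a}+\frac38\sqrt z\Big)\le(\hat U-t^2\nu)_++\frac{\hat K}\e.
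\end{equation}

{\em Step 2: a bound from the left.} By \eqref{der},
\begin{equation}\label{grow}
(U^2)'\ge K\big(V'(1-z)+2hv'^2/a\big).
\end{equation}
On the descent $(\tau_{j-1},\theta_j)$ the function $\sqrt z$ goes from $1$ to $0$, and $-(\sqrt z)'\le|v'|/\sqrt a$ because $a$ decreases. By \eqref{speed}, $|v'|/\sqrt a\ge\frac12\sqrt K(1-z)$. Since $h$ and $K$ decrease, \eqref{grow} yields $U^2\ge\frac23hK^{3/2}$ at $\bar\theta$. As $ht=\frac34\epsilon\sin\bar\theta$, we get
\begin{equation}\label{left}
\hat U^2\ge\tfrac38\,\epsilon\,\hat K^{3/2}.
\end{equation}

{\em Step 3: the case $\bar\theta=\theta_*$.} Here $\epsilon=1$ and $\frac32\sigma>1$. Suppose that $U<\nu$. Then $\hat U<\frac12$, and \eqref{right} gives
\[\hat K/\e\ge\tfrac12\hat K^{1/2}(1-z)+\tfrac38z\ge\min\{\tfrac12\hat K^{1/2},\tfrac38\}.\]
Hence $\hat K>1$, which contradicts \eqref{left}.

{\em Step 4: the case $\bar\theta=\theta_j$.} Suppose that $U<2\nu$, so that
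\begin{equation}\label{contra}
\hat U<2\mu(1+\epsilon)\le\tfrac12(1+\epsilon).
\end{equation}
At a zero of $v$ we have $t^2v'^2/a\ge\hat U+\hat K/\e$, since $p+1<\e$. So \eqref{right} gives
\[\tfrac94\sigma^2(\hat U+\hat K/\e)\le(\hat U/2+\hat K/\e)^2\le(\hat U+\hat K/\e)(\hat U/4+\hat K/\e).\]
Consequently $\hat K\ge \e\big(\frac94\e^{-3\epsilon/4}-\frac{1+\epsilon}8\big)$. This bound decreases in $\epsilon$. It exceeds $2.2$, $3.6$ and $5$ at $\epsilon=1$, $\frac12$ and $\frac18$ respectively.

On the other hand, \eqref{left} and \eqref{contra} give $\hat K^{3/2}<2(1+\epsilon)^2/(3\epsilon)$. On $[\frac12,1]$ this is at most $3<2.2^{3/2}$. On $[\frac18,\frac12]$ it is at most $6.75<3.6^{3/2}$. It follows that
\[\epsilon<\tfrac18,\qquad\hat K>5,\qquad\hat U<\tfrac9{16},\qquad t<\tfrac3{10}.\]

The function $U+K/2=V-(1-1/\beta)M$ increases. Let $c^2$ be its value at $\theta_j$, so that $1/c<\frac23t$. By \eqref{speed}, $-(\sqrt z)'\le c$ on $(\tau_{j-1},\theta_j)$. Hence, for $0<s<1$, the point $\theta_j-s/c$ lies in this descent and $z\le s^2$ there. Its cosine is at most $t(1+\frac23s)<\frac12$, so $V'\ge\sqrt3\,\mu t^{-3}(1+\frac23s)^{-3}$ there. By Jensen's inequality,
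\[\int_0^1(1-s^2)(1+\tfrac23s)^{-3}ds\ge\tfrac23\big(\tfrac45\big)^3>\tfrac13.\]
The first term of \eqref{grow} now gives
\[\hat U^2\ge\frac\mu{\sqrt3}\,\frac{\hat K}{(\hat U+\hat K/2)^{1/2}}\ge\frac{20\,\mu}{7\sqrt3}>1.6\,\mu.\]
But \eqref{contra} gives $\hat U^2<4\mu^2(\frac98)^2<1.3\,\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{l-loss}
If $\theta_j>\theta_*$, then $\frac12\int_{\tau_{j-1}}^{\theta_j}\sigma V'D\eta\le\big(\sigma\rho S(U-\nu)\big)(\theta_j)$.
\end{lemma}

\begin{proof}
By \eqref{inner} it suffices to integrate over $(\max\{\theta_*,\tau_{j-1}\},\theta_j)$. There $U-\nu=\Lambda-M$ increases. So this interval splits into an initial part $J_1$ where $U\le\nu$, possibly empty, and a final part $J_2$ where $U>\nu$. Put $I_i=\int_{J_i}\sigma^2V'D$. By \eqref{rho},
\[\eta\le\rho\Big(3-\frac{2\nu}U\Big)+\frac{|h'|}T\Big(1-\frac U\nu\Big).\]
Thus $\eta\le\rho(5-2\nu/U-2U/\nu)\le\rho$ on $J_1$, and $\eta\le\rho(3-2\nu/U)$ on $J_2$. Since $\rho/\sigma$ increases, it is enough to show that $F=\sigma^2S(U-\nu)$ satisfies
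\[F(\theta_j)\ge F_*:=\tfrac12I_1+\int_{J_2}\sigma^2V'D\Big(\frac32-\frac\nu U\Big).\]

By Lemma \ref{l-amp} and \eqref{der}, $F'\ge\sigma^2V'D(2-\nu/U)$ on $J_2$. Hence $F(\theta_j)-F_*\ge\frac12(I_2-I_1)$.

In the same way $(\sigma^2SU)'\ge2\sigma^2V'D$. So Lemma \ref{l-gap} gives $F(\theta_j)\ge\frac12(\sigma^2SU)(\theta_j)\ge I_1+I_2$, and hence $F(\theta_j)-F_*\ge\frac12(I_1-I_2)$. Adding the two estimates completes the proof.
\end{proof}

\subsection{An invariant cone}
By Lemmas \ref{l-outer} and \ref{l-gap}, $\Lambda\ge M$ on $[\bar\theta,\pi/2)$. On this interval define
\[g=\chi\Big(\frac{2\Lambda}\kappa-\beta\Big),\qquad P=\chi(\Lambda C-\beta\Omega),\qquad\Gamma=\xi\Omega+vv',\qquad\Theta=P-v'^2+\frac{G\Gamma}\kappa .\]
By \eqref{alg} and $\xi V'=2\chi\nu$,
\begin{equation}\label{gP}
0\le P\le g\Omega,\qquad P=\chi(v'^2+SU-\nu C),\qquad\kappa g=2W-\xi G.
\end{equation}
We have $P=g\Omega$ at the critical points of $v$, and $g'>0$ on descents. From Lemma \ref{l-amp}, \eqref{der} and $(\xi/\sigma)'=-1/\sigma$ we get
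\begin{equation}\label{dP}
(\sigma^2P)'=\sigma^2\big\{g(Gv^2-\kappa vv')+\Sigma\big\},\qquad(\sigma\Gamma)'=-\sigma\kappa(gv^2+\xi vv'),
\end{equation}
where
\[\Sigma=\frac{\chi'}\chi P+\chi(\Lambda'C+\Lambda R)\ge\frac{\chi'}\chi P\ge0.\]

\begin{lemma}\label{l-signs}
On $[\bar\theta,\tau_k]$ we have $\Gamma>0$, and $\Theta\ge0$ wherever $v\ne0$.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_1+h\Theta_2$, where
\[\Theta_1=P-\chi v'^2+V'\Gamma/\kappa,\qquad\Theta_2=2W\Gamma/\kappa-\xi v'^2.\]
On an ascent $\Gamma\ge\xi\Omega>0$. Then \eqref{speed}, \eqref{alg} and \eqref{gP} give $\Theta_1\ge\chi SU>0$ and $\Theta_2\ge\xi(WD-v'^2)\ge0$.

Now consider a descent $(\tau_i,\theta_{i+1})$ with $j\le i<k$. At both ends $\Gamma>0$. The function $\phi=-\xi v'/v-g$ satisfies
\[(\sigma\Gamma)'=\sigma\kappa v^2\phi,\qquad\phi'=\Gamma/v^2-g'.\]
At a first zero of $\Gamma$ we would have $\phi\le0$ and $\phi'<0$. From there on $\phi$ and $\sigma\Gamma$ would be negative and decreasing, which contradicts $\Gamma(\theta_{i+1})>0$. Hence $\Gamma>0$.

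By \eqref{gP}, \eqref{dP} and $(\sigma^2v'^2)'=-2\sigma^2Wvv'$,
\begin{align*}
\Big(\frac{\sigma^2\Theta_1}\chi\Big)'&=\sigma^2\Big(\Lambda'C+\Lambda R+\frac{2hWgv^2}\chi\Big)+\sigma\Gamma\Big(\frac{\sigma V'}{\chi\kappa}\Big)',\\
(\sigma^2\Theta)'&=\sigma^2\Sigma+\sigma\Gamma\Big(\frac{\sigma G}\kappa\Big)'.
\end{align*}
On a descent $\kappa$ decreases and $W$ increases. So the first identity and Lemma \ref{l-outer} show that $\Theta_1$ stays positive, that is, $P\ge\chi v'^2-V'\Gamma/\kappa$. The second identity then gives
\[\sigma^{-2}(\sigma^2\Theta)'\ge\chi'v'^2+\frac\Gamma\kappa\Big(V''+hV'-\frac{\chi'}\chi V'\Big)+\frac{2h'W\Gamma}\kappa\ge(\chi'+h'\xi)v'^2+h'\Theta_2\ge h'\Theta_2.\]
Here we used the monotonicity of $\sigma V'/\chi$ and \eqref{ric}. Wherever $\Theta<0$ we have $\Theta_2<0$, so $\sigma^2\Theta$ increases there. Since $\Theta(\tau_i)>0$, it follows that $\Theta\ge0$.
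\end{proof}

For a solution $w$ of $Lw=0$ put
\[X=vw'-v'w,\qquad Y=v'w'+Wvw,\qquad B=\frac X{\sigma\Omega},\qquad Z=\sigma(\xi Y+v'w)+\sigma^2PB.\]
Since $\Omega w=Yv-Xv'$, we also have
\begin{equation}\label{Z}
\Omega Z=\sigma\big(\Gamma Y+(P-v'^2)X\big).
\end{equation}
The equations for $v$ and $w$ give
\begin{equation}\label{wr}
(\sigma X)'=\sigma\kappa vw,\qquad(\sigma^2Y)'=\sigma^2Gvw,\qquad\big(\sigma(\xi Y+v'w)\big)'=-g\,(\sigma X)'.
\end{equation}

\begin{lemma}\label{l-cone}
(i) If $X>0$ and $Z\ge0$ at $\bar\theta$, then the same holds on $[\bar\theta,\tau_k]$.

(ii) Let $\tilde w$ solve $L\tilde w=0$, and suppose that $\tilde w/v$ has a finite negative limit at $\pi/2$. Then $v\tilde w<0$ and $\tilde Z<0$ at $\tau_k$.
\end{lemma}

\begin{proof}
(i) From \eqref{der}, \eqref{dP}, \eqref{Z} and \eqref{wr},
\[B'=\frac{v^2(\kappa Y-GX)}{\sigma\Omega^2}=\frac{\kappa v^2}{\sigma^2\Omega\Gamma}\,(Z-\sigma^2\Theta B),\qquad Z'=\sigma^2\Sigma B-\sigma^2(g\Omega-P)B'.\]
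This is a linear system for $(B,Z)$. Its coefficients are continuous across the zeros of $v$, because $v^2/\kappa$ is. Its off-diagonal coefficients are nonnegative by \eqref{gP} and Lemma \ref{l-signs}. Hence it preserves the set $\{B>0,\ Z\ge0\}$.

(ii) We have $\sigma\tilde X=-\int_\theta^{\pi/2}\sigma\kappa v\tilde w$ and $(\tilde w/v)'=\tilde X/v^2$. So $v\tilde w<0$ and $(\sigma\tilde X)'<0$ on $[\tau_k,\pi/2)$. As $\theta\to\pi/2$ we have $\xi/t\to1$, and
\[\xi\tilde Y+v'\tilde w=\mathrm{const}\cdot t^{2\alpha-1}\big(\alpha^2+\mu-\alpha+o(1)\big)\to0,\]
since $\mu=\alpha-\alpha^2$. The function $g$ is strictly increasing on the last descent. Hence \eqref{wr} gives, at $\tau_k$,
\[\sigma(\xi\tilde Y+v'\tilde w)=\int_{\tau_k}^{\pi/2}g\,(\sigma\tilde X)'<-g\sigma\tilde X=-\sigma^2P\tilde B.\qedhere\]
\end{proof}

\subsection{Construction of the test functions}

\begin{proof}[Proof of Proposition \ref{p-index} for $\mu>0$]
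Suppose that $y/t^\alpha$ is continuous and piecewise $C^2$ with bounded derivatives, and that it satisfies \eqref{ends} at $\pi/2$. Then
\begin{equation}\label{Q}
Q(y)=-\int\sigma yLy+\sum_{\text{corners}}\sigma y\,(y'_--y'_+).
\end{equation}
If $i\ge1$ and $\tau_i\le\theta_*$, then $Q(v'\mathbf 1_{(\tau_{i-1},\tau_i)})\le0$ by \eqref{loss} and \eqref{inner}. If $\tau_k\le\theta_*$, this provides $k$ functions. Otherwise let $j\ge1$ be minimal with $\tau_j>\theta_*$. We then have $j-1$ functions and need $k-j+1$ more.

Let $w$ be the solution of $Lw=0$ with the following data at $\bar\theta$, where $v'\ne0$:
\[w=-v',\qquad Y=hv'^2+\tfrac12V'D-\begin{cases}\rho S(U-\nu)&\text{if }\bar\theta>\theta_*,\\0&\text{if }\bar\theta=\theta_*.\end{cases}\]
At $\bar\theta$ we have $X=\Omega+Yv/v'$ and, by \eqref{gP},
\[P-v'^2=\chi S(U-\nu)-\xi\big(hv'^2+\tfrac12V'D\big).\]
If $\bar\theta>\theta_*$, then $v(\bar\theta)=0$, so $X>0$ and $Z=0$ by \eqref{Z}. If $\bar\theta=\theta_*$, then $Y\ge0$ and $v/v'\ge0$. So $X>0$, and since $v'^2\ge UD\ge\nu D$,
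\[\Omega Z/\sigma\ge Y(\Gamma-\xi X)=\chi Y\frac v{v'}(v'^2-\nu D)\ge0.\]

By Lemma \ref{l-cone}(i), $X>0$ and $Z\ge0$ up to $\tau_k$. In particular $v'w<0$ at $\bar\theta,\theta_{j+1},\dots,\theta_k$. Thus $w$ alternates in sign at these points, and it has zeros $\zeta_j<\dots<\zeta_{k-1}$ between them.

Let $y=-v'$ on $(\tau_{j-1},\bar\theta)$, and continue it by $w$. The corner at $\bar\theta$ contributes $\sigma(Y-hv'^2)$ to \eqref{Q}. By \eqref{loss}, \eqref{inner} and Lemma \ref{l-loss}, the sum of this contribution and the integral over $(\tau_{j-1},\bar\theta)$ is nonpositive.

If $w$ has a zero in $(\max\{\bar\theta,\theta_k\},\tau_k]$, we let $y$ end there. Otherwise $vw<0$ at $\tau_k$. In that case we continue $y$ beyond $\tau_k$ by the solution $\tilde w$ of Lemma \ref{l-cone}(ii) with $\tilde w(\tau_k)=w(\tau_k)$. At $\tau_k$ we have $0<Z-\tilde Z=g\sigma(X-\tilde X)$. So the new corner contributes $\sigma(w/v)(X-\tilde X)<0$.

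Cutting $y$ at $\zeta_j,\dots,\zeta_{k-1}$ gives the remaining $k-j+1$ functions with $Q\le0$. All $k$ functions live on disjoint intervals, so $\lambda_{k-1}(p|v|^{p-1})\le\ell$.

If equality held, a nonzero linear combination of them orthogonal to the first $k-1$ eigenfunctions would solve $Ly=0$ on $I$. On $(\tau_0,\theta_1)$ it would be a nonzero multiple of $v'$. This is impossible, since $vLv'=|h'|vv'-V'v^2<0$ there.
\end{proof}

\section{Nonuniqueness in the half-plane: proof of Theorem \ref{t-plane}}\label{s-plane}

Here $h=0$, $\ell=\beta^2$, and $\beta$ is large. For $\tau\in I$ consider \eqref{ode} on $(\tau,\pi/2)$, with $v(\tau)=0$ and $v=O(t^\alpha)$. The argument of Section \ref{s-sep} for $k=0$ applies on this interval. There is a unique positive solution $v_\tau$ if $\ell$ exceeds the first eigenvalue of $\A$ on $(\tau,\pi/2)$. Otherwise there is none, and we put $v_\tau=0$.

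By uniqueness and compactness, $J(\tau)=v_\tau'(\tau)$ is continuous. It is positive for $\tau\le\pi/4$ when $\beta$ is large, and it vanishes for $\tau$ near $\pi/2$. If $J(\tau)=J(-\tau)$, then $v_\tau(\theta)$ and $-v_{-\tau}(-\theta)$ fit together to a profile whose only zero is $\tau$. The value $\tau=0$ is one root of this equation. We claim that
\begin{equation}\label{claim}
J(\pi/4)\ge J(-\pi/4)\quad\text{for large }\beta .
\end{equation}
Then there are two further roots $\pm\tau$ with $\tau\in[\pi/4,\pi/2)$, and the theorem follows.

Let $\tau=\pm\pi/4$. The function $y=\beta^{-\beta}v_\tau$ solves $y''+\mu t^{-2}y=\beta^2(y^p-y)$. We first show that
\begin{equation}\label{bulk}
2\beta\,(y(\theta_0)-1)\to\mu/\cos^2\theta_0\quad\text{as }\beta\to\infty,\quad\text{for every }\theta_0\in(\tau,\pi/2).
\end{equation}
Fix a small $\delta>0$, and let $c_1$ and $c_2$ be the minimum and maximum of $\mu t^{-2}$ on $|\theta-\theta_0|\le4\delta$.

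Since $\A\ge0$, we have $\int y^{p+1}\le\int y^2$, and H\"older's inequality gives $\int y^2\le\pi$. So on each side of $\theta_0$, at a distance between $\delta$ and $2\delta$, there is a point where $y\le\sqrt{\pi/\delta}$. By convexity of $y^p$ we have $y''\ge(2\beta-c_2)y-2\beta$. The maximum principle yields
\[y(\theta_0)\le\frac{2\beta}{2\beta-c_2}+O(\e^{-\delta\sqrt\beta}).\]

For large $\beta$ and all $0<c\le\frac12$, the functions $c\cos\frac{\pi(\theta-\theta_0)}{8\delta}$ are strict subsolutions on $|\theta-\theta_0|<4\delta$. Raising $c$ from $0$ shows that $y\ge\frac14$ on $|\theta-\theta_0|\le2\delta$. Put $y_*=(1+c_1/\beta^2)^{\beta/2}$. Where $\frac14\le y\le y_*$ we have $y''\le-\frac\beta4(y_*-y)$. Hence
\[y(\theta_0)\ge y_*-O(\e^{-\delta\sqrt\beta}).\]
Letting $\beta\to\infty$ and then $\delta\to0$ proves \eqref{bulk}.

For $0<s\le\pi/8$ put $y_\pm(s)=v_{\pm\pi/4}(s\pm\pi/4)$ and $V_\pm(s)=V(s\pm\pi/4)$. Since $\mu>0$, we have $V_+>V_-$, and \eqref{bulk} gives $y_+(\pi/8)>y_-(\pi/8)$ for large $\beta$. The ratio $\phi=y_+/y_-$ satisfies
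\[(y_-^2\phi')'=y_+y_-\big(V_--V_++y_+^{p-1}-y_-^{p-1}\big),\qquad (y_-^2\phi')(0)=0.\]
If $\phi(0)<1$, then $\phi$ decreases on $(0,\pi/8]$, which contradicts $\phi(\pi/8)>1$. This proves \eqref{claim}. \qed

\section{Solutions that are not separable: proof of Theorem \ref{t-class}}\label{s-class}

We combine Theorem \ref{t-main} with the energy method of \cite{Ve,GmV}, a decay argument in the spirit of Simon \cite{Si}, and expansions of Agmon--Nirenberg type \cite{AN}. From now on $\ell=\beta(\beta-m)$, and $c$ denotes various constants.

\subsection{A priori estimates}
With $z=u/x_1^\alpha$ we have $x_1^\alpha\L_\mu u=\operatorname{div}(x_1^{2\alpha}\nabla z)$. Since $2\alpha\ge1$, the plane $\{x_1=0\}$ has zero capacity for the weight $x_1^{2\alpha}$. So bounded solutions are weak solutions up to this plane, with the natural boundary condition.

We use two local estimates on half-balls.
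\begin{itemize}
\item[(R1)] If $z\ge0$ and $\operatorname{div}(x_1^{2\alpha}\nabla z)\ge-cx_1^{2\alpha}z$ weakly, then $\sup z$ is locally controlled by the weighted $L^2$ norm of $z$. This is Moser's iteration with the weighted Sobolev inequality of \cite[Section 2]{STV}.
\item[(R2)] If $\operatorname{div}(x_1^{2\alpha}\nabla z)=x_1^{2\alpha}F$ weakly, then the $C^{1,1/2}$ norm of $z$ is locally controlled by its weighted $L^2$ norm and by $\sup|F|$, see \cite[Theorem 1.1]{TTV}.
\end{itemize}

\begin{lemma}\label{l-apriori}
(i) Every $u\in\mathcal S$ satisfies $|u|\le c\,x_1^\alpha|x|^{-\alpha-\beta}$.

(ii) If $u,\tilde u\in\mathcal S$ and $u-\tilde u=o(x_1^\alpha|x|^{-\alpha-\gamma_0})$ as $x\to0$, then $u=\tilde u$.

(iii) If $\tilde u$ satisfies the conditions defining $\mathcal S$ for small $|x|$, then there is $u\in\mathcal S$ with $u-\tilde u=O(x_1^\alpha)$ near $0$.
\end{lemma}

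\begin{proof}
(i) Let $\phi$ be a cutoff supported in an annulus around $|x|=1$. Testing the equation for $z$ with $\phi^{2j}z$ gives
\[\int|u|^{p+1}\phi^{2j}\le j^2\int u^2\phi^{2j-2}|\nabla\phi|^2.\]
For large $j$, H\"older's inequality yields a universal $L^2$ bound for $u$ near $|x|=1$. Apply (R1) to $|z|$ and rescale.

(ii) The function $|u-\tilde u|/x_1^\alpha$ is a subsolution of $\operatorname{div}(x_1^{2\alpha}\nabla z)=0$. For every $\epsilon>0$ it lies below the solution $\epsilon(1+|x|^{-\alpha-\gamma_0})$ near $0$ and, by (i), near infinity. By the weak maximum principle it does so everywhere.

(iii) The function $\Psi=x_1^\alpha(1+|x|^2)^{-(\alpha+\gamma_0)/2}$ satisfies $-\L_\mu\Psi=c\,\Psi/(1+|x|^2)^2$ with $c>0$. Let $\phi$ be a radial cutoff equal to $1$ near $0$. By (R2), $\phi\tilde u$ solves \eqref{P} up to an error $O(x_1^\alpha)$ supported in an annulus. Hence $\phi\tilde u+c\Psi$ is a supersolution and $\phi\tilde u-c\Psi$ is a subsolution for large $c$. Exhausting $\R^n_+$ by axially symmetric domains gives a solution $u(r,\theta)$ between them.
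\end{proof}

If $p>p_0$, parts (i) and (ii) give $\mathcal S=\{0\}$, as asserted. So we assume $p\le p_0$. Then $b:=2\beta-m>0$.

\subsection{Convergence to a profile}
Let $u\in\mathcal S$, $s=\log r$ and $y=r^\beta u$. Denote by $\|\cdot\|$ the norm of $L^2(\sigma\,d\theta)$. Then
\begin{equation}\label{cyl}
y_{ss}-by_s=E'(y),\qquad E(y)=\tfrac12\langle(\A-\ell)y,y\rangle+\tfrac1{p+1}\int\sigma|y|^{p+1}.
\end{equation}
By Lemma \ref{l-apriori}(i) and (R2), $y/t^\alpha$ is bounded in $C^{1,1/2}$. Applying (R1) and (R2) to difference quotients in $s$, we get
\begin{equation}\label{ys}
\|y_s(s)\|_\X^2+\|y_{ss}(s)\|_\X^2\le c\int_{s-1}^{s+1}\|y_s\|^2.
\end{equation}

The bounded function $E(y)-\frac12\|y_s\|^2$ has derivative $-b\|y_s\|^2$. So $y_s$ and $y_{ss}$ tend to $0$ as $s\to-\infty$, and every limit point of $y(s)$ is a profile. The limit set is connected, and it is finite by Theorem \ref{t-main}. Thus $y(s)$ converges to a profile $v$. This proves part (i) of the theorem.

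The convergence is exponential. To see this, we show that for $y$ close to $v$ in $\X$,
\begin{equation}\label{loj}
E(v)-E(y)\le c\,\|E'(y)\|^2.
\end{equation}
If $v\ne0$, nondegeneracy gives $\|y-v\|\le c\|E'(y)\|$. Moreover $E(v)-E(y)\le\frac\ell2\|y-v\|^2$, because $E+\frac\ell2\|\cdot-v\|^2$ is convex.

If $v=0$, let $\Pi$ be the projection onto the eigenfunctions of $\A$ with $\ell_k<\ell$. Then
\[-E(y)\le\tfrac\ell2\|\Pi y\|^2-\tfrac1{p+1}\int\sigma|y|^{p+1},\qquad\|\Pi y\|^2\le c\|E'(y)\|^2+c\int\sigma|y|^{2p}.\]
Since $2p>p+1$, this gives \eqref{loj} for small $y$, also when $p=p_k$.

By \eqref{cyl}--\eqref{loj}, the function $e(s)=b\int_{-\infty}^s\|y_s\|^2=E(v)-E(y)+\frac12\|y_s\|^2$ satisfies
\[e(s-1)\le e(s)\le c\,\big(e(s+1)-e(s-1)\big)\]
near $-\infty$. So $e$ decays exponentially, and \eqref{ys} gives
\begin{equation}\label{rate}
\|y(s)-v\|_\X=O(\e^{\epsilon s})\quad\text{as }s\to-\infty,\quad\text{for some }\epsilon>0.
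\end{equation}

\subsection{Solutions with a given profile}
Write each eigenvalue of $\A+p|v|^{p-1}$ as $\gamma(\gamma-m)$ with $\gamma\ge\gamma_0$, and let $\varphi_\gamma$ be its eigenfunction. Then $\mathcal H_v$ is spanned by the functions $r^{-\gamma}\varphi_\gamma$ with $\gamma<\beta$. So $\dim\mathcal H_v$ is the Morse index of $v$. This is $N$ for $v=0$, and $k$ for $v=\pm v_k$.

On the mode $\varphi_\gamma$, the operator
\[\mathcal M=\partial_s^2-b\,\partial_s+\ell-\A-p|v|^{p-1}\]
has the characteristic roots $\beta-\gamma$ and $\beta+\gamma-m$. The second root is at least $\beta+\alpha$. If $\delta$ is not a root, the Fourier transform in $s$ provides a bounded inverse of $\mathcal M$ on $L^2_\delta=\e^{\delta s}L^2(\R;L^2(\sigma\,d\theta))$.

\begin{lemma}\label{l-diff}
Let $u\in\mathcal S$ have the limit $v$.

(i) If $\tilde u\in\mathcal S$ has the same limit and $\tilde u\ne u$, then there are $\gamma<\beta$ and $A\ne0$ such that
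\begin{equation}\label{diff}
\tilde u-u=r^{-\gamma}\big(A\varphi_\gamma+o(1)\big)\quad\text{in }\X,\quad\text{as }r\to0.
\end{equation}

(ii) For every mode $\varphi_\gamma$ with $\gamma<\beta$ and every $A\in\R$, some $\tilde u\in\mathcal S$ satisfies \eqref{diff}.
\end{lemma}

\begin{proof}
(i) The difference $z=\tilde y-y$ solves $\mathcal Mz=qz$. By \eqref{rate} and the local H\"older continuity of $f'$, we have $|q|\le c\e^{\epsilon s}$ for $s<0$, with a smaller $\epsilon>0$.

Suppose that $\|z\|_\X=O(\e^{\delta s})$, and choose $\delta'\in(\delta+\epsilon/2,\delta+\epsilon)$ that is not a root. Subtract $\mathcal M^{-1}(qz\mathbf 1_{s<0})\in L^2_{\delta'}$ from $z$, and expand the resulting solution of the homogeneous equation in the $\varphi_\gamma$. This shows that $z$ is a finite sum of exponential modes with roots in $[\delta,\delta')$, plus a remainder that lies in $L^2_{\delta'}$ near $-\infty$. By (R2) the remainder is $O(\e^{\delta's})$ in $\X$.

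Start from a small $\delta>0$ and iterate. By Lemma \ref{l-apriori}(ii), a nonzero mode must appear at a root in $(0,\beta-\gamma_0]$. Such a root has the form $\beta-\gamma$, and the first one gives \eqref{diff}.

(ii) Put $\lambda=\beta-\gamma>0$, and let $z^*$ be the truncation of $z$ at $\pm \e^{\lambda s/2}$. Set
\[\mathcal N(z)=\big(f(y+z^*)-f(y)-f'(v)z^*\big)\mathbf 1_{s<s_0}.\]
The pointwise Lipschitz constant of $\mathcal N$ is at most $c\e^{\epsilon s}\mathbf 1_{s<s_0}$ for some $\epsilon>0$. Choose $\delta\in(\lambda,\lambda+\epsilon)$ that is not a root. If $s_0$ is very negative, the map $\zeta\mapsto\mathcal M^{-1}\mathcal N(A\e^{\lambda s}\varphi_\gamma+\zeta)$ is a contraction on $L^2_\delta$.

Let $\zeta$ be its fixed point and $z=A\e^{\lambda s}\varphi_\gamma+\zeta$. Then (R1) gives $\|z\|_\X=O(\e^{\lambda s})$, and (R2) gives $\|\zeta\|_\X=O(\e^{\delta s})$. So the truncation is inactive near $-\infty$, and $r^{-\beta}(y+z)$ solves \eqref{P} near the origin. Lemma \ref{l-apriori}(iii) now yields $\tilde u$.
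\end{proof}

It remains to define the bijection. Let $H_1,\dots,H_d$ be the functions $r^{-\gamma}\varphi_\gamma$ with $\gamma<\beta$, ordered by decreasing $\gamma$. For each $u$ with limit $v$, each $i$ and each $A$, fix a solution $u\oplus AH_i$ as in Lemma \ref{l-diff}(ii), with $u\oplus0=u$. For $H=\sum A_iH_i$ put
\[u_H=\big(\cdots(r^{-\beta}v\oplus A_1H_1)\oplus\cdots\big)\oplus A_dH_d.\]
If the coefficients of $H$ and $\tilde H$ first differ at the index $i$, then $u_H-u_{\tilde H}$ has the leading term $(A_i-\tilde A_i)H_i$. This gives the asymptotic formula and injectivity.

Conversely, let $u\in\mathcal S$ have the limit $v$. By Lemma \ref{l-diff}(i) we can choose $A_1,\dots,A_d$ successively so that, after the $i$-th step, $u$ differs from the solution constructed so far by $o(\|H_i(r,\cdot)\|_\X)$. After the last step the difference vanishes, again by Lemma \ref{l-diff}(i). Thus $u=u_H$. \qed

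\end{document}
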